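\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{Exact Laws for a Self-Organized Scale Free Network of Magnetic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that magnetic loops which emerge, diffuse, merge and
cancel on the solar surface organize into a scale free network. Analytic
support has been limited to mean field theory and one dimension. We put the
footpoints on a lattice and obtain the steady-state degree distribution
exactly, for every reconnection rule. The entire distribution is independent
of the dimension and of the lattice, and its exponent is exactly 2. The
cancellation events do depend on dimension: in the plane, those destroying at
least $s$ loops occur at a rate proportional to $1/(s^2\log s)$, with an
explicit amplitude. We also find the finite size cutoff and the transient, and
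show that for a broad class of reconnection rules the link strength exponent
can only be 2.
\end{abstract}

\begin{keyword}
networks \sep self organized criticality \sep aggregation \sep solar magnetic field
\end{keyword}
\end{frontmatter}

\section{Introduction}

Complex systems display power laws of two kinds. The first concerns events. In
self-organized criticality, slow driving brings a system to a state with
avalanches of every size \cite{btw}. The second concerns structure. In many
networks the number of links at a node follows a power law, which is usually
explained by growth with preferential attachment \cite{ba}. Paczuski and Hughes
\cite{ph} proposed that a single stationary process can produce both, and took
the sun as their example.

The nodes of the solar network are concentrations of magnetic flux, or
footpoints, and its links are coronal loops. Observed fluxes follow a power law
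with index $1.85\pm0.14$ over more than five decades \cite{parnell}. In the model
of Refs.~\cite{ph,prl,long}, small loops emerge on a plane, their footpoints
diffuse, merge and cancel, and colliding loops reconnect. Simulations gave an
exponent $\gamma=2.0\pm0.1$ for the degree and $3.0\pm0.2$ for flare energies.
They also gave $\alpha=2.25\pm0.1$ for the number of loops joining two nodes,
and $\beta\approx2.8$ for the number of distinct partners of a node.

The closest theory is due to Sneppen, Rosvall, Trusina and Minnhagen
\cite{sneppen}, who related the degrees to the aggregation of signed charges
created in pairs. That process was known to give $\gamma=2$ in mean field theory
and on a line \cite{takayasu,ttph,krapivsky}. They obtained a mean field
exponent 3 for cancellation events, and suggested that the loop model is in the
same universality class. Later merging models of networks \cite{kim,alava}
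likewise have no underlying surface. The plane is delicate because it is the
critical dimension for coalescence. For independently injected charges,
renormalization group calculations predict logarithmic corrections there
\cite{crz}, and such corrections have been proved for coalescing walks without
charge or input \cite{bg,ltz}. We know of no earlier solution for pair creation
in the plane, or in any finite dimension above one.

We solve the problem for the following lattice version of the loop model. There
are $N\le\infty$ sites, with irreducible hopping rates satisfying
$\sum_y p(x,y)=\sum_y p(y,x)\le1$. The main examples are $\Z^d$, with $p=1/(2d)$
between neighbors, and the $L\times L$ box, with $p=1/4$. Disordered lattices and
incompressible drifts are also allowed. The rules are these.
\begin{enumerate}
\item[(i)] At rate $p(x,y)$ the footpoint at $x$ moves to $y$ with all its loops.
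\item[(ii)] At rate $\lambda p(x,y)$ a loop emerges with its positive end at $x$
and its negative end at $y$. Here $\lambda>0$ is arbitrary.
\item[(iii)] Ends on one site merge. A loop with both ends there disappears.
Opposite ends of two different loops cancel, leaving one joined loop. This
continues until each site has a single polarity.
\item[(iv)] An instantaneous cascade of reconnections may follow, in each of
which two loops exchange their negative ends. The rule for this is arbitrary.
\end{enumerate}
Let $q_x$ be the number of positive ends at $x$ minus the number of negative
ends, so that the degree of the node is $|q_x|$. Reconnection does not change
$q$. On infinite lattices we consider only the field $q$, and statements about
wiring refer to finite boxes. Below, $\sim$ means that a ratio tends to one, and
$\asymp$ that it stays between positive constants.

Our first result is that $q$ converges to a unique steady state, in which the
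net flux $q(\Lambda)$ through \emph{any} set $\Lambda$ of $n$ sites obeys
\begin{equation}\label{main}
\E\,e^{i\theta q(\Lambda)}=\frac{z^{n}+z^{N-n}}{1+z^{N}},\qquad
z=1+\psi-\sqrt{\psi(2+\psi)},
\end{equation}
where $\psi=\lambda(1-\cos\theta)$. For $N=\infty$ the right side is $z^n$.
Neither the lattice, nor its dimension, nor the shape of $\Lambda$ appears.
Equation (\ref{main}) and its consequences (\ref{degree})--(\ref{heavy}) are
proved in Appendix~\ref{appA}.

The reason is simple. Follow backward in time the region that drains into
$\Lambda$. A new loop contributes net flux only if it straddles the boundary of
this region. The size of the region changes at a rate proportional to that same
boundary, so the geometry cancels. Drainage basins were used for aggregation in
Ref.~\cite{tnt}, and they evolve as a voter model \cite{hl}. The time change that
removes the geometry is Maruyama's invariance principle from population genetics
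\cite{maruyama}; see also Ref.~\cite{lhn}. What we add is that the injection of
bipoles runs on exactly this clock.

On every infinite lattice it follows that
\begin{equation}\label{degree}
P(|q_x|=k)=\frac{2\sqrt\lambda}{\pi k^{2}}+O(k^{-4}).
\end{equation}
Thus $\gamma=2$, with no logarithmic correction in the plane. For slow driving,
$\lambda\to0$, the fraction of footpoints with degree $k$ tends to
\begin{equation}\label{slow}
P(k)=\frac{2}{4k^2-1},\qquad k=1,2,\dots
\end{equation}
In finite systems the cutoff has a universal form. For fixed $\lambda$ and $v>0$,
\begin{equation}\label{cutoff}
\lim_{N\to\infty}N\,P\big(|q_x|\ge vN\sqrt\lambda\big)=\frac{2}{\sinh\pi v}.
\end{equation}

The exponent does not rely on new loops being one hop long. Suppose that they
emerge on $\Z^d$ with separation vector $v$ at rate $\kappa(v)=\kappa(-v)$, where
$\sum_v|v|\kappa(v)<\infty$ and the allowed vectors generate $\Z^d$. Then
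\begin{equation}\label{robust}
P(|q_x|\ge k)\asymp k^{-1}.
\end{equation}
The exponent does respond to the spectrum of emerging flux. Let each event (ii)
bring an independent number $J$ of loops, with $P(J\ge j)\sim cj^{1-\tau}$ and
$1<\tau<3$. Then (\ref{main}) holds with $\psi=\lambda(1-\E\cos\theta J)$, and on
every infinite lattice
\begin{equation}\label{heavy}
P(|q_x|\ge k)\sim c'k^{1-\gamma},\qquad \gamma=\frac{1+\tau}{2}.
\end{equation}
Power law input was previously treated on a line and in mean field theory
\cite{provata}. The measured solar emergence index $\tau\approx2.7$
\cite{thornton} gives $\gamma\approx1.85$, the value observed in
Ref.~\cite{parnell}. This agreement is only suggestive, since the model omits
fragmentation and the greater separation of large bipoles.

Our second result concerns events, for $J=1$ on $\Z^d$. A hop between neighbors
$x,y$ destroys $S=\frac12(|q_x|+|q_y|-|q_x+q_y|)$ loops at once. This is the
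event size used in Ref.~\cite{sneppen}. The rate per site of hops destroying at
least $s$ loops is $R(s)=P(S\ge s)$. We prove in Appendix~\ref{appB} that, as
$s\to\infty$,
\begin{equation}\label{burst}
\begin{aligned}
R(s)&\asymp s^{-3} &&(d=1),\\
R(s)&\sim \frac{2\lambda}{\pi s^{2}\log s} &&(d=2),\\
R(s)&\sim \frac{2\lambda e_d}{\pi^2s^{2}} &&(d\ge3),
\end{aligned}
\end{equation}
where $e_d$ is the probability that a simple random walk never returns to its
starting point. The mean field exponent 3 therefore survives in the plane, but
with a logarithmic factor, and it becomes 4 on a line. Networks with identical
degree distributions can have different event statistics. Whatever rule (iv) is
used, (\ref{burst}) bounds from below the rate of avalanches involving at least
$s$ loops in the interior of a large system.

The scale free state is built up gradually (Appendix~\ref{appC}). Starting from
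an empty plane,
\begin{equation}\label{transient}
\E\,q_x(t)^2\sim\frac{2\pi\lambda t}{\log t}.
\end{equation}
The tail $P(|q_x(t)|\ge k)$ is asymptotic to its steady value for
$k\ll t/\log t$, and is negligible compared with it for $k\gg t/\log t$. In the
steady state, the network spans the box up to a logarithmic factor. For every
reconnection rule, some loop has its ends more than $\delta L/\log L$ apart, with
a probability tending to one as $L\to\infty$ and then $\delta\to0$.

Our third result concerns the links. Let $\ell_L(w)$ be the mean number, per site
of the box, of node pairs joined by at least $w$ loops. Let $\ell(w)$ be any
subsequential limit as $L\to\infty$, and let $D_x$ count the distinct partners of
$x$. We consider two cases.
\begin{enumerate}
\item[(a)] Loops reconnect whenever their projections on the surface cross. The
sites are displaced slightly so that no three are collinear.
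\item[(b)] The rule is arbitrary, but $N^{-1}\sum_x\E D_x^{1+\eta}$ stays bounded
for some $\eta>0$. This is the behavior indicated by $\beta\approx2.8$.
\end{enumerate}
In both cases we prove in Appendix~\ref{appC} that
\begin{equation}\label{links}
\sum_{w=1}^{M}\ell(w)\asymp\log M .
\end{equation}
Hence if the link strengths have an exponent, $\ell(w)=w^{1-\alpha+o(1)}$, it is
$\alpha=2$. This sharpens the inequality $\alpha\ge\gamma$ of Ref.~\cite{ph} to an
equality, and shows that $\alpha=2.25$ and $\beta=2.8$ cannot both be asymptotic
values on the lattice. In case (a) a footpoint has at most four partners on
average, so a pure power law for $D_x$ must have $\beta>2$.

In summary, emergence, diffusion, merging and cancellation generate a stationary
scale free network on any lattice, with no tuning. Its degree distribution,
cutoff, transient and cancellation statistics can all be derived in the physical
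dimension. We have not treated the off-lattice motion of the original
simulations. The value of $\beta$, the existence of $\alpha$ in a pointwise
sense, and the distribution of the energy released by a complete reconnection
cascade remain open.

\appendix

\section{The degree distribution}\label{appA}

Draw hops and emergences as independent Poisson processes on the whole time
axis, including hops from empty sites. A hop from $x$ to $y$ replaces $(q_x,q_y)$
by $(0,q_x+q_y)$. An emergence adds $(J,-J)$. Nothing else changes $q$.

A \emph{tracer} is an imaginary particle that follows the hops. Two tracers move
independently until they meet, and together afterwards. The \emph{basin} $A_t$ of
a finite set $\Lambda$ consists of the sites from which a tracer released at time
$-t$ is in $\Lambda$ at time $0$. It is a Markov chain in $t$: a hop from $u$ to
$v$ puts $u$ in the basin if $v$ is in it, and leaves $u$ outside otherwise.

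Write $p(A,B)=\sum_{u\in A,v\in B}p(u,v)$. Summing the balance condition over a
finite set $A$ gives
\[
b(A):=p(A,A^c)=p(A^c,A)\le|A| .
\]
So $|A_t|$ jumps by $+1$ and by $-1$, each at rate $b(A_t)$. It is dominated by a
linear birth process, so it has all moments and is a nonnegative martingale. It
therefore converges, which means that $A_t$ eventually stops changing. By
irreducibility, the final state is the empty set or, if $N<\infty$, possibly the
whole lattice. Both carry zero net flux.

Flux moves with the tracers. Consequently
\begin{equation}\label{dual}
q(\Lambda)\big|_{0}=q(A_t)\big|_{-t}
+\sum J\,\big(\mathbf 1_{u\in A_r}-\mathbf 1_{v\in A_r}\big),
\end{equation}
where the sum is over emergences at times $-r\in(-t,0]$, with positive end $u$
and negative end $v$. On an infinite lattice this formula constructs the process.
Once the basin is absorbed, the first term vanishes and the sum stops changing.
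This holds simultaneously for any finite collection of sites, which proves
convergence to a unique steady state.

Given the hops, terms $+J$ and $-J$ enter the sum as Poisson processes of rate
$\lambda b(A_r)$ each. With $T_t=\int_0^tb(A_r)\,dr$ and $T=T_\infty$,
\begin{equation}\label{cond}
\E\big[e^{i\theta q(\Lambda)}\,\big|\,\text{hops}\big]=e^{-2\psi T}.
\end{equation}
Let $f(n)$ be the right side of (\ref{main}). Since $z+1/z=2+2\psi$, we have
$f(n+1)+f(n-1)-2f(n)=2\psi f(n)$. The drift of $f(|A_t|)e^{-2\psi T_t}$ when
$|A_t|=n$ is
\[
b(A_t)\,e^{-2\psi T_t}\big[f(n+1)+f(n-1)-2f(n)-2\psi f(n)\big]=0 .
\]
This process is thus a bounded martingale, and $f=1$ at absorption. Hence
$\E e^{-2\psi T}=f(|\Lambda|)$, which proves (\ref{main}).

For $J=1$ and $0\le\theta\le2\pi$,
\[
z=1+2\lambda\sin^2\tfrac\theta2
-2\sqrt\lambda\,\sin\tfrac\theta2\,\sqrt{1+\lambda\sin^2\tfrac\theta2}\,.
\]
This is smooth on the closed interval, with $z'(2\pi)=-z'(0)=\sqrt\lambda$.
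Repeated integration by parts gives
\[
P(q_x=k)=\frac1{2\pi}\int_0^{2\pi}z\cos k\theta\,d\theta
=\frac{\sqrt\lambda}{\pi k^2}+O(k^{-4}),
\]
and (\ref{degree}) follows. As $\lambda\to0$, $(1-z)/(2\sqrt\lambda)$ converges
uniformly to
$\sin\frac\theta2=\frac2\pi-\frac4\pi\sum_{k\ge1}\cos k\theta/(4k^2-1)$.
Comparing Fourier coefficients gives (\ref{slow}).

For finite $N$, the characteristic function $\phi_N$ of $q_x$ satisfies
\begin{equation}\label{phiN}
1-\phi_N=\frac{(1-z)(1-z^{N-1})}{1+z^N}.
\end{equation}
Since $1-z\sim\sqrt\lambda|\theta|$ at small $\theta$,
\[
N\Big[1-\phi_N\Big(\frac{\theta}{N\sqrt\lambda}\Big)\Big]\to\theta\tanh\frac\theta2
=\int_{-\infty}^\infty(1-\cos\theta v)\frac{\pi\cosh\pi v}{\sinh^2\pi v}\,dv .
\]
The last equality follows by parts from
$\int_0^\infty\sin\theta v/\sinh\pi v\,dv=\frac12\tanh\frac\theta2$. If sums of $N$
independent copies of a variable $X_N$ converge in law, then $NP(|X_N|\ge v)$
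converges to the tail of the limiting L\'evy measure at its continuity points
\cite{gk}. Here that tail is $2/\sinh\pi v$, which proves (\ref{cutoff}).

To prove (\ref{robust}), let $\Delta_A(v)$ count the sites $u\in A$ with
$u+v\notin A$. For finite $A$ this function is even and subadditive in $v$. Each
$v$ is a sum of $|v|_1$ unit vectors, and each unit vector is a sum of allowed
separations. So there are constants $0<\lambda_1\le\lambda_2<\infty$ with
\[
\lambda_1b(A)\le\sum_v\kappa(v)\Delta_A(v)\le\lambda_2b(A)
\quad\text{for all finite }A .
\]
The middle expression is the rate at which terms of either sign enter
(\ref{dual}). Given the hops, raising this rate adds an independent symmetric
variable to $q_x$, which can at most halve $P(|q_x|\ge k)$. This probability thus
lies between half its value in the solved model at $\lambda_1$ and twice its value
at $\lambda_2$.

Finally, Pitman's theorem \cite{pitman} states that, for $0<a<2$,
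$P(|X|\ge k)\sim ck^{-a}$ if and only if
$1-\E\cos\theta X\sim c\pi|\theta|^a/[2\Gamma(a)\sin(\pi a/2)]$ as $\theta\to0$.
Applied to $J$, it gives $\psi\sim\text{const}\,|\theta|^{\tau-1}$. Then
$1-z\sim\sqrt{2\psi}\sim\text{const}\,|\theta|^{(\tau-1)/2}$. Applying the theorem
to $q_x$ gives (\ref{heavy}).

\section{The cancellation events}\label{appB}

Let $A_t,B_t$ be the basins of neighbors $x,y\in\Z^d$, with clocks $T^A_t,T^B_t$.
Their shared boundary has clock
\[
U_t=\int_0^tp(A_r,B_r)\,dr\le\min(T^A_t,T^B_t).
\]
A missing subscript means $t=\infty$. Let $W(u)$ be a walk that jumps by $+1$ and
by $-1$ at rate $\lambda$ each, so that $\E W(u)^2=2\lambda u$ and
$\E W(u)^4=2\lambda u+12\lambda^2u^2$. Sorting the loops in (\ref{dual}) by the
basins that contain their ends gives
\begin{equation}\label{XYZ}
q_x=X+Z,\qquad q_y=Y-Z .
\end{equation}
Given the hops, $X,Y,Z$ are independent and distributed as $W(T^A-U)$,
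$W(T^B-U)$ and $W(U)$. Throughout, $C$ denotes constants independent of $s$ and
$t$.

\subsection{Random walk estimates}

We use two known facts. First, let $g(t)$ be the probability that independent
walks from $x$ and $y$ have not met by time $t$. Then $g(t)\sim\pi/\log t$ for
$d=2$ (see e.g.\ Ref.~\cite{ltz}), while $g(t)\to e_d>0$ for $d\ge3$. Second,
$\rho(t)=P(A_t\ne\emptyset)$ is the density of coalescing walks started from all
sites. It is asymptotic to $(\pi t)^{-1/2}$, $\log t/(\pi t)$ and $1/(e_dt)$ for
$d=1$, $d=2$ and $d\ge3$, respectively \cite{bg}.

Let $h(t)=P(A_t\neq\emptyset,B_t\ne\emptyset)$. A coalescing walker is lost exactly
when it hops onto an occupied site, so $h=-\rho'$. Since $h$ is nonincreasing,
$[\rho(t)-\rho(4t)]/(3t)\le h(t)\le2\rho(t/2)/t$. For large $t$ this gives
\begin{equation}\label{h}
h(t)\asymp t^{-3/2}\quad(d=1),\qquad h(t)\le Ct^{-2}\log t\quad(d\ge2).
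\end{equation}

Next, $\E|A_t||B_t|$ is the sum over $u,v$ of the probability that tracers from
$u,v$ end at $x,y$ without meeting. The transition kernel of two walks killed on
meeting is symmetric, so the sum is $g(t)$. A site passes from $A$ to $B$, and
from $B$ to $A$, at rate $p(A,B)$ each. It follows that $|A_t||B_t|+2U_t$ is a
martingale, and
\begin{equation}\label{EU}
\E|A_t||B_t|=g(t)=1-2\E U_t .
\end{equation}
Because $|A_t|$ and $|B_t|$ are martingales,
$\E|A_r||B_{r'}|=g(\min(r,r'))\le1$. Using $b(A)\le|A|$, we obtain
\begin{equation}\label{mom}
\E|A_t|T^B_t\le t,\qquad \E|B_t|T^A_t\le t,\qquad
\E U_t^2\le\E T^A_tT^B_t\le t^2 .
\end{equation}

\subsection{One dimension}

The basins are adjacent intervals until the time $\zeta$ at which one of them
dies. A nonempty interval has $b=1$. Hence $\min(T^A,T^B)=\zeta$, $U=\zeta/2$ and
$P(\zeta>t)=h(t)$. Now $S$ is at most the degree of the site whose basin dies
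first, so by the fourth moment bound and (\ref{h}),
\[
R(s)\le h(s^2)+Cs^{-4}\,\E[\zeta+\zeta^2;\zeta\le s^2]\le Cs^{-3}.
\]
Conversely, $S\ge s$ if $Z\ge s$, $X\ge0$ and $Y\le0$. When $\zeta>s^2$, this event
has conditional probability bounded away from zero, by symmetry and the central
limit theorem. So $R(s)\ge h(s^2)/C$, which proves the first line of
(\ref{burst}).

\subsection{The two clocks for $d\ge2$}

Put $t_-=s/\log^3s$ and $t_+=s\log^3s$. Then
\begin{equation}\label{tpm}
g(t_\pm)\sim g(s),\qquad g(s)\ge\frac1{C\log s},\qquad
h(t_+)\le\frac{C}{s^2\log^5s}.
\end{equation}
We claim that for fixed $a_1,a_2>0$,
\begin{equation}\label{joint}
\E\big(1-e^{-a_1T^A/s^2}\big)\big(1-e^{-a_2T^B/s^2}\big)
\sim\sqrt{a_1a_2}\;\frac{g(s)}{s^2}.
\end{equation}

Let $\sigma_i=a_i/s^2$, let $z_i\in(0,1)$ solve $z_i+1/z_i=2+\sigma_i$, and put
$\epsilon_i=1-z_i\sim\sqrt{a_i}/s$. As in Appendix~\ref{appA},
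\[
\Phi_t=z_1^{|A_t|}e^{-\sigma_1T^A_t},\qquad \Psi_t=z_2^{|B_t|}e^{-\sigma_2T^B_t}
\]
are bounded martingales. They jump together only when a site passes between the
basins. The drift of their product is therefore
\[
p(A_t,B_t)\Phi_t\Psi_t\big[(z_1^{-1}-1)(z_2-1)+(z_1-1)(z_2^{-1}-1)\big]
=-\epsilon_1\epsilon_2\,\xi_t\,p(A_t,B_t),
\]
where $\xi_t=(z_1^{-1}+z_2^{-1})\Phi_t\Psi_t$. While both basins are nonempty,
$\xi_t\le z_1+z_2\le2$. Define
\[
H(t)=\frac{\E(1-\Phi_t)(1-\Psi_t)}{\epsilon_1\epsilon_2}
=1-\E\int_0^t\xi_r\,dU_r .
\]
This function is nonincreasing, and (\ref{joint}) says that $H(\infty)\sim g(s)$.

For the upper bound, use $1-\Phi_t\le\epsilon_1|A_t|+\sigma_1T^A_t$, its analogue
for $\Psi_t$, and $\sigma_i/\epsilon_i\le C/s$. By (\ref{EU}) and (\ref{mom}),
\[
H(\infty)\le H(t_-)\le g(t_-)+Ct_-/s+C(t_-/s)^2=(1+o(1))\,g(s).
\]

For the lower bound, $\xi\le2$ and (\ref{EU}) give $H(t_+)\ge g(t_+)$. Also
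$H(t_+)-H(\infty)=\E K$, where $K$ is the conditional expectation of
$\int_{t_+}^\infty\xi\,dU$ given the basins up to time $t_+$. The martingales
$|A_t||B_t|+2U_t$ and $\Phi_t\Psi_t+\epsilon_1\epsilon_2\int_0^t\xi\,dU$ supply two
bounds,
\[
K\le|A_{t_+}||B_{t_+}|,\qquad
K\le z_1^{|A_{t_+}|}z_2^{|B_{t_+}|}/(\epsilon_1\epsilon_2).
\]
Use the first if both sizes are at most $m=s\log^{3/2}s$, and the second
otherwise. Then
\[
\E K\le m^2h(t_+)+Cs^2e^{-(\log s)^{3/2}/C}=O(\log^{-2}s)=o(g(s)).
\]
This proves (\ref{joint}).

\subsection{From clocks to fluxes}

Define finite measures on $[0,\infty)^2$ by
\[
\nu_s(du,dv)=\frac{s^2}{g(s)}(1-e^{-u})(1-e^{-v})\,
P\big(T^A/s^2\in du,\ T^B/s^2\in dv\big).
\]
By (\ref{joint}), their Laplace transforms converge, for all $a_1,a_2\ge0$, to
$\prod_i(\sqrt{a_i+1}-\sqrt{a_i})$. The continuity theorem gives weak convergence
to $\nu\otimes\nu$, where $\nu(du)=(1-e^{-u})u^{-3/2}du/(2\sqrt\pi)$.

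Let $F_s(u)=P(|W(s^2u)|\ge s)$. By Chebyshev's inequality,
$F_s(u)\le\min(1,2\lambda u)$, so $F_s(u)/(1-e^{-u})$ is uniformly bounded. By the
central limit theorem, $F_s$ converges locally uniformly on $(0,\infty)$ to
$F(u)=P(\sqrt{2\lambda u}\,|G|\ge1)$, with $G$ a standard normal variable. Since
$\nu$ has no atom at zero,
\begin{equation}\label{FF}
\frac{s^2}{g(s)}\,\E\,F_s\Big(\frac{T^A}{s^2}\Big)F_s\Big(\frac{T^B}{s^2}\Big)
\to\Big(\int_0^\infty\frac{F(u)\,du}{2\sqrt\pi\,u^{3/2}}\Big)^2
=\frac{2\lambda(\E|G|)^2}{\pi}=\frac{4\lambda}{\pi^2}.
\end{equation}

Replace $q_y$ in (\ref{XYZ}) by $Y-Z'$, where $Z'$ is a conditionally independent
copy of $Z$, and call the resulting event size $S'$. Given the hops, the two
fluxes are now independent and symmetric, with the laws of $W(T^A)$ and $W(T^B)$.
When nonzero, they have opposite signs with probability $1/2$. So (\ref{FF}) gives
\begin{equation}\label{Sprime}
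P(S'\ge s)\sim\frac{2\lambda\,g(s)}{\pi^2s^2}.
\end{equation}

Since $|S-S'|\le|Z|+|Z'|$, it remains to control $Z$. Write $Z=Z_1+Z_2+Z_3$,
according to whether the age $r$ of a loop in (\ref{dual}) is below $t_-$, between
$t_-$ and $t_+$, or above $t_+$. For fixed $\delta>0$, equations (\ref{EU}),
(\ref{mom}) and (\ref{tpm}) give
\begin{align*}
P(|Z_1|>\delta s)&\le\frac{\E Z_1^4}{(\delta s)^4}
\le\frac{C(1+t_-^2)}{(\delta s)^4}=o\big(g(s)/s^2\big),\\
P(|Z_2|>\delta s)&\le\frac{\E Z_2^2}{(\delta s)^2}
=\frac{\lambda[g(t_-)-g(t_+)]}{(\delta s)^2}=o\big(g(s)/s^2\big),\\
P(Z_3\ne0)&\le h(t_+)=o\big(g(s)/s^2\big).
\end{align*}
Up to an error $o(g(s)/s^2)$, then, $R(s)$ lies between $P(S'\ge(1+6\delta)s)$ and
$P(S'\ge(1-6\delta)s)$. Using (\ref{Sprime}) and letting $\delta\to0$ yields
$R(s)\sim2\lambda g(s)/(\pi^2s^2)$, which completes the proof of (\ref{burst}).
Both basins almost surely die within a bounded region, so $R(s)$ is also the
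limiting rate far from the walls of a large box.

\section{The transient and the flux network}\label{appC}

For an empty initial state on $\Z^2$, (\ref{dual}) gives
$\E q_x(t)^2=2\lambda\E T_t$. By translation invariance, $\E b(A_r)$ is the
probability that tracers from two neighboring sites are still apart after time
$r$, namely $g(r)$. Integrating proves (\ref{transient}). Chebyshev's inequality
then gives $P(|q_x(t)|\ge k)=o(1/k)$ for $k\gg t/\log t$. On the other hand, by
(\ref{dual}), $q_x(t)$ can be coupled to equal its steady value unless
$A_t\ne\emptyset$. That event has probability $\rho(t)$, which is $o(1/k)$ for
$k\ll t/\log t$.

The remaining arguments apply to any random wiring of the box whose flux field
has the steady-state law. By (\ref{phiN}),
$1-\phi_N\le C\min(|\theta|,N\theta^2)$. Hence
\[
\E|q_x|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\phi_N}{1-\cos\theta}\,d\theta
\le C\log N .
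\]
Let $\Lambda$ consist of the first $\lfloor L/2\rfloor$ columns. By (\ref{main}),
the characteristic function of $q(\Lambda)/(N\sqrt\lambda)$ tends to
$1/\cosh(\theta/2)$, so the limit has a density. Only loops leaving $\Lambda$
contribute to $q(\Lambda)$. If no loop spans more than $r=\delta L/\log L$, then
$|q(\Lambda)|$ is at most the sum of $|q_x|$ over the last $\lceil r\rceil$ columns
of $\Lambda$. For large $L$ that sum has mean at most $C\delta N$. By Markov's
inequality, the probability that there is no longer loop is at most
$P(|q(\Lambda)|\le\sqrt\delta N)+C\sqrt\delta$. This vanishes as $L\to\infty$ and
then $\delta\to0$.

Let $w_{xy}$ be the number of loops joining $x$ and $y$, so that
$\sum_yw_{xy}=|q_x|$. Then
\[
\sum_{w=1}^M\ell_L(w)=\frac1{2N}\sum_x\E\sum_y\min(w_{xy},M),
\]
and
\begin{equation}\label{sandwich}
\min(|q_x|,M)\le\sum_y\min(w_{xy},M)\le\min(|q_x|,MD_x).
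\end{equation}
By (\ref{main}), the law of $q_x$ is the same at all sites and converges to the
infinite lattice law. For that law, (\ref{degree}) gives
$\E\min(|q_x|,M)\sim(2\sqrt\lambda/\pi)\log M$. The first inequality in
(\ref{sandwich}) thus proves the lower bound in (\ref{links}) for every rule.

In case (b), distinguish whether or not $D_x\le M^{1/\eta}$. This gives
\[
\min(|q_x|,MD_x)\le\min(|q_x|,M^{1+1/\eta})+D_x^{1+\eta},
\]
and the upper bound in (\ref{links}) follows.

In case (a), each reconnection strictly shortens the total length, by the
triangle inequality. There are finitely many wirings with given degrees, so every
cascade ends. It leaves a planar bipartite graph of linked pairs. By Euler's
formula, every subgraph has at most twice as many edges as vertices. For the
whole graph, this bounds the mean number of partners by four. A link of strength
at least $w$ joins two nodes of degree at least $w$, so the subgraph on those
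nodes gives
\[
\ell(w)\le2P(|q_x|\ge w)\sim\frac{4\sqrt\lambda}{\pi w}.
\]
Summing over $w\le M$ completes the proof of (\ref{links}).

\end{document}
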